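# Changing the pole of harmonic measure: stability, complexity and uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binder, Glucksam, Rojas and Yampolsky proved that if the harmonic measure of a bounded domain is computable at one pole, then it is computable at every pole. We make this theorem quantitative, still with no assumption on the boundary. The change of pole is Hölder continuous in Wasserstein distance, with every exponent below 1/2, and it can be computed in the counting hierarchy. The polynomial-time version of their theorem is true if and only if FP = #P. We also answer their question whether uniformly computable harmonic measure forces the domain to be lower computable.

## 1. Introduction

Fix $d\ge2$. A *domain* is a nonempty connected open subset of the unit ball of $\mathbb R^d$; other bounded domains are handled by scaling. We write $\omega_x=\omega_x^\Omega$ for harmonic measure with pole $x$, and $W$ for the 1-Wasserstein distance.

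### Previous results

The best general results I know of are in [BGRY].

* If $\omega_p$ is computable, then $\omega_x$ is computable relative to $x$ for every $x\in\Omega$ (Theorem A there). If an oracle is needed for $\omega_p$, it is kept for $\omega_x$.
* Different points may need different algorithms (Theorem B).
* One algorithm suffices if $\Omega$ is also *lower computable*, that is, the union of a computable sequence of rational balls (Theorem D).

The authors ask whether lower computability is necessary in the last statement. Their proof of Theorem A is an unbounded search through polygons. It gives no bound on the running time or on the accuracy to which $\omega_p$ must be known.

Qualitative results on changing the pole for converging simply connected or uniformly regular domains are in [BRY]. The class #P is known to govern Poisson's equation [KSZ] and to give lower bounds for Riemann maps [BBY, R]. Those complexity results take the domain as given. Here the only data are a measure and a point.

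### Definitions

For $j\ge0$ and $k\in\mathbb Z^d$, let $\chi_{j,k}(z)=\prod_i(1-|2^jz_i-k_i|)_+$ be the hat function of level $j$. A *name* of a probability measure $\mu$ on the closed unit ball returns, on input $(1^j,k,1^n)$, an $O(n)$-bit approximation of $\mu(\chi_{j,k})$ with error less than $2^{-n}$. Names of points are defined similarly. Since
$$W\Big(\mu,\sum_k\mu(\chi_{j,k})\delta_{2^{-j}k}\Big)\le\sqrt d\,2^{-j},\tag{1}$$
a measure has a computable name exactly when it is computable in the usual weak sense. It is *polynomial-time computable* if it has a polynomial-time name.

A domain has *uniformly computable harmonic measure* if one machine turns every name of every $x\in\Omega$ into a name of $\omega_x$.

The counting hierarchy is $\mathrm{CH}=\mathrm{PP}\cup\mathrm{PP}^{\mathrm{PP}}\cup\cdots\subset\mathrm{PSPACE}$. It equals P if and only if FP = #P.

Points $p,x$ are *$r$-linked* in $\Omega$ if they are joined by a path all of whose points $y$ satisfy $B(y,r)\subset\Omega$. Any two points of a domain are $r$-linked for some $r\in(0,1]$. Put $\kappa(s)=s\log(20/s)$, which is increasing and concave on $[0,4]$.

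### New results

**Theorem 1 (stability).** If $p,x$ are $r$-linked in each of two domains $\Omega,\Omega'$, then
$$W(\omega_x^\Omega,\omega_x^{\Omega'})\le \exp(C_dr^{-d})\;\kappa\big(W(\omega_p^\Omega,\omega_p^{\Omega'})\big)^{1/2}.$$

Thus $2n+\log_2n+O(1)$ bits of accuracy at $p$ determine $n$ bits at $x$. The domains need not be nested or regular. Some dependence on $r$ is necessary, by the first example of [BRY, §3].

**Theorem 2 (complexity).**

(a) One algorithm, independent of $\Omega$, produces a name of $\omega_x^\Omega$ from a name of $\omega_p^\Omega$, a name of $x$, and a rational $r$ such that $p,x$ are $r$-linked. For fixed $r$, the output is computable in polynomial time with an oracle in a fixed level of CH relative to the input names. In particular, polynomial space suffices.

(b) There is a planar domain for which $\omega_0$ is polynomial-time computable, while every name of $\omega_{3/4}$ is #P-hard.

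(c) Consider the statement: *if $\omega_p^\Omega$ and $x\in\Omega$ are polynomial-time computable, then so is $\omega_x^\Omega$.* It holds in every dimension if FP = #P, and it fails in the plane otherwise.

Part (c) follows immediately from (a) and (b).

**Theorem 3 (uniformity).** Let $p\in\Omega$ be a computable point. Then $\Omega$ has uniformly computable harmonic measure if and only if $\omega_p$ is computable and there is a lower computable open set $U\supset\Omega$ with $U\setminus\Omega$ polar. Every regular domain with uniformly computable harmonic measure is lower computable. This is false without regularity.

I do not claim that the exponent in Theorem 1 is optimal.

### Method

We replace the boundary by a potential $V\ge0$ read off from $\omega_p$. Recovering a potential from one positive solution is an idea from the theory of relaxed Dirichlet problems [DG]. The new ingredients are two estimates that need no geometric information. Lemma 5 is derived from the Alt–Caffarelli–Friedman formula and gives stability. Lemma 8 uses Domar's iteration [D]. It shows that a Bramble–Pasciak–Xu preconditioner [BPX] has condition number polynomial in the number of bits requested.

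Standard facts of potential theory are used as in [AG].

## 2. Stability for smooth potentials

In §§2–4, $C_d$ denotes dimensional constants and $C$ denotes constants bounded by $\exp(C_dr^{-d})$. We work on $\mathbb T=(\mathbb R/4\mathbb Z)^d$, viewing its functions as periodic functions on $\mathbb R^d$. The average of $f$ over $B$ is $\langle f\rangle_B$.

Let $\eta_s$ be the standard radial mollifier supported in $\overline B(0,s)$. Set
$$\rho_y=\eta_{r/4}(\cdot-y),\qquad D=B(p,r/2)\cup B(x,r/2).$$
Let $H=\exp(C_dr^{-d})$, with the constant fixed in Lemma 7. Let $\mathcal G$ be the set of smooth $g:\mathbb T\to(0,H]$ such that
$$g\ge1/H\text{ on }D,\qquad \mu:=\Delta g+\rho_p\ge0,\qquad\mu=0\text{ on }D.$$
This set is convex.

For $g\in\mathcal G$ put $V=\mu/g$ and $L=-\Delta+V$, so that $Lg=\rho_p$. Since $V\ge0$ and $V\not\equiv0$, the operator $L$ has a positivity-preserving inverse. Define
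$$h=L^{-1}\rho_x,\qquad\phi=h/g.$$
Integration by parts gives
$$a(\psi,\xi):=\int g^2\nabla\psi\cdot\nabla\xi+\rho_pg\psi\xi=\int\nabla(g\psi)\cdot\nabla(g\xi)+Vg^2\psi\xi.\tag{2}$$
Write $\|\psi\|_a^2=a(\psi,\psi)$. The function $\phi$ is characterized by
$$a(\phi,\psi)=\int\rho_xg\psi\qquad(\psi\in H^1(\mathbb T)).\tag{3}$$

**Lemma 4.** We have $0\le\phi\le C$, and $\|g\psi\|_{H^1}\le C\|\psi\|_a$ for all $\psi$. In particular $\|g\|_{H^1}\le C$.

*Proof.* Choose $f$ with $-\Delta f=1-4^d\rho_p$ and $0\le f\le C$. Then $L(f+4^dg)\ge1$, so $L^{-1}$ has norm at most $C$ on $L^\infty$. By symmetry and interpolation the same holds on $L^2$. Together with (2), this proves the $H^1$ bound.

We also obtain $0\le h\le C_1$ for a constant $C_1$. The function $h-C_1Hg$ is nonpositive on $D$ and subharmonic where it is positive. By the maximum principle it is nonpositive everywhere. ∎

We use two classical results.

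**Alt–Caffarelli–Friedman estimate** ([ACF]; see [PSU, Ch. 2]). Suppose $v$ is Lipschitz in $B(z,R)$, $v(z)=0$, and both $v^+$ and $v^-$ are subharmonic. Then
$$s^{-4}\prod_\pm\int_{B(z,s)}|\nabla v^\pm(y)|^2|y-z|^{2-d}dy$$
is nondecreasing in $s$, and is at most $C_dR^{-4}\|v\|_\infty^4$ at $s=R/2$. Consequently
$$\prod_\pm\langle|\nabla v^\pm|^2\rangle_{B(z,s)}\le C_dR^{-4}\|v\|_\infty^4\qquad(s\le R/2).\tag{4}$$

**Trace inequality** ([MZ], transferred to $\mathbb T$ by a partition of unity). If a measure $\sigma\ge0$ satisfies $\sigma(B(z,s))\le Ks^{d-1}$ for all $z$ and all $s\le1$, then for smooth $f$,
$$\int|f|\,d\sigma\le C_dK\|f\|_{W^{1,1}}.\tag{5}$$

The next estimate does not depend on the size of $V$.

**Lemma 5.** For all $z$ and $s\le1$, we have $\displaystyle\int_{B(z,s)}g|\nabla\phi|^2\le Cs^{d-1}$.

*Proof.* By covering, we may assume $s\le r/100$. If $z$ is within $3r/8$ of $p$ or $x$, then interior gradient estimates in $D$ bound the integrand by $C$.

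Otherwise $\rho_p=\rho_x=0$ in $B(z,r/8)$. Put
$$B=B(z,2s),\qquad c=\langle h\rangle_B/\langle g\rangle_B\in[0,C],\qquad v=h-cg.$$
Then $|v|\le C$. In $B(z,r/8)$ we have $\Delta v=Vv$, so $v^\pm$ are subharmonic there.

Since $v$ has mean zero on $B$, it has a zero $z'\in B$, and $v^+$ and $v^-$ have a common mean $A$ on $B$. Apply (4) at $z'$ with $R=r/10$ and radius $4s$. Since $v^+v^-=0$, the Cauchy–Schwarz and Poincaré inequalities give
$$A^2=-\big\langle(v^+-A)(v^--A)\big\rangle_B\le C_ds^2\prod_\pm\langle|\nabla v^\pm|^2\rangle_B^{1/2}\le Cs^2.$$
Thus $\langle|v|\rangle_B\le Cs$.

In $B$ we have $\operatorname{div}(g^2\nabla\phi)=0$. Hence $v^2/g=g(\phi-c)^2$ satisfies
$$\Delta(v^2/g)=2g|\nabla\phi|^2+Vv^2/g\ge2g|\nabla\phi|^2.$$
Also $v^2/g=|v||\phi-c|\le C|v|$. Testing against a cutoff supported in $B$ and equal to 1 on $B(z,s)$ gives
$$\int_{B(z,s)}g|\nabla\phi|^2\le Cs^{-2}\int_B|v|\le Cs^{d-1}.\qquad∎$$

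**Proposition 6.** If $g_0,g_1\in\mathcal G$ have associated functions $h_0,h_1$, then
$$\|h_1-h_0\|_{W^{1,1}}\le C\|g_1-g_0\|_{W^{1,1}}^{1/2}.$$

*Proof.* Put $\delta=g_1-g_0$ and $M=\|\delta\|_{W^{1,1}}$. By Lemma 4, $M\le C$. Let $g=g_0+t\delta$ for $0\le t\le1$. The forms $a$ are coercive on $H^1$ and polynomial in $t$, so $\phi$ is a smooth $H^1$-valued function of $t$. Differentiating (3) gives
$$a(\dot\phi,\psi)=-2\int g\delta\,\nabla\phi\cdot\nabla\psi+\int\delta(\rho_x-\rho_p\phi)\psi.$$
Take $\psi=\dot\phi$. Since $|\rho_x-\rho_p\phi|\le Cg$, Lemma 4 yields
$$\|\dot\phi\|_a\le2\|\delta\nabla\phi\|_2+C\|\delta\|_2.$$

We have $\|\delta\|_2^2\le HM$. Positivity of $g_0$ and $g_1$ gives $|\delta|\le g/t_*$, where $t_*=\min(t,1-t)$. By Lemma 5 and (5),
$$\|\delta\nabla\phi\|_2^2\le t_*^{-1}\int|\delta|\,g|\nabla\phi|^2\le CM/t_*.$$
Finally $\dot h=\delta\phi+g\dot\phi$, so
$$\|\dot h\|_{W^{1,1}}\le C\big(M+\|\delta\nabla\phi\|_2+\|\dot\phi\|_a\big)\le C(M/t_*)^{1/2}.$$
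Integrate over $t$. ∎

## 3. Proof of Theorem 1

Let $p,x$ be $r$-linked in $\Omega$, and let $\Phi$ be the fundamental solution of $-\Delta$. Let $g_\Omega$ and $h_\Omega$ be the Green potentials in $\Omega$ of $\rho_p$ and $\rho_x$, extended by zero. For smooth $f$,
$$\omega_y(f)-f(y)=\int_\Omega G_\Omega(y,z)\Delta f(z)\,dz.$$
With the mean value property, this gives the distributional identities
$$\Delta g_\Omega=\omega_p-\rho_p,\qquad\Delta h_\Omega=\omega_x-\rho_x\qquad\text{on }\mathbb R^d.\tag{6}$$
As $g_\Omega$ has compact support, $g_\Omega=\Phi*(\rho_p-\omega_p)$ almost everywhere. For $0<\varepsilon\le r/2$ define
$$\mu_\varepsilon=\omega_p*\eta_\varepsilon,\qquad g_\varepsilon=\varepsilon+\Phi*(\rho_p-\mu_\varepsilon).\tag{7}$$
By the mean value property, $g_\varepsilon=\varepsilon$ outside $B(0,3/2)$. So its restriction to $[-2,2]^d$ defines a smooth function on $\mathbb T$.

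**Lemma 7.** We have $g_\varepsilon\in\mathcal G$ and $g_\varepsilon\ge\varepsilon$. Let $h_\varepsilon,\phi_\varepsilon$ be the associated functions. Then the probability measures
$$\nu_\varepsilon:=\phi_\varepsilon\mu_\varepsilon=\Delta h_\varepsilon+\rho_x$$
converge weakly to $\omega_x$ as $\varepsilon\to0$.

*Proof.* Clearly $\mu_\varepsilon\ge0$ and $\mu_\varepsilon=0$ on $D$. Since $\Phi*\omega_p$ is superharmonic, $g_\varepsilon\ge\varepsilon+g_\Omega$. Since $-\Delta g_\varepsilon\le\rho_p$, the maximum principle gives $g_\varepsilon\le C_dr^{-d}$.

Comparison with the Green function of $B(p,r)$ gives $g_\Omega\ge c_d>0$ on $B(p,r/2)$. Choose a shortest chain from $p$ to $x$ of points of the linking path, with steps at most $r/4$. It has at most $C_dr^{-d}$ points. Apply the supermean inequality on balls of radius $r/2$. It transfers a lower bound for $g_\Omega$ on $B(y,r/2)$ from one point $y$ of the chain to the next, losing a dimensional factor. Hence $g_\varepsilon\in\mathcal G$ for a suitable $H$.

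Now $g_\varepsilon\to g_\Omega$ in $L^1(\mathbb T)$, and $0\le h_\varepsilon\le Cg_\varepsilon\le C$ by Lemma 4. So $h_\varepsilon\to0$ in $L^1(\mathbb T\setminus\Omega)$.

On each compact subset of $\Omega$ we have $-\Delta h_\varepsilon=\rho_x$ for small $\varepsilon$. Thus every sequence $\varepsilon\to0$ has a subsequence along which $h_\varepsilon$ converges locally uniformly in $\Omega$ to some $h_*$. The difference $h_*-h_\Omega$ is harmonic, and its modulus is bounded by the Green potential $Cg_\Omega+h_\Omega$. It therefore vanishes. So $h_\varepsilon\to h_\Omega$ in $L^1(\mathbb T)$, and (6) finishes the proof. ∎

For $y,y'\in\overline B(0,3/2)$, splitting the integral at $|z-y|=2|y-y'|$ gives
$$\|\Phi(\cdot-y)-\Phi(\cdot-y')\|_{W^{1,1}([-2,2]^d)}\le C_d\,\kappa(|y-y'|).$$
Use primes for objects built from $\Omega'$. Integrate this bound against an optimal coupling of $\mu_\varepsilon$ and $\mu'_{\varepsilon'}$. Jensen's inequality gives
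$$\|g_\varepsilon-g'_{\varepsilon'}\|_{W^{1,1}}\le C_d\big(|\varepsilon-\varepsilon'|+\kappa(W(\mu_\varepsilon,\mu'_{\varepsilon'}))\big).$$

A 1-Lipschitz function on $\overline B(0,3/2)$ extends to a $C_d$-Lipschitz function on $\mathbb T$. Since $\nu_\varepsilon-\nu'_{\varepsilon'}=\Delta(h_\varepsilon-h'_{\varepsilon'})$, Proposition 6 gives
$$W(\nu_\varepsilon,\nu'_{\varepsilon'})\le C\big(|\varepsilon-\varepsilon'|+\kappa(W(\mu_\varepsilon,\mu'_{\varepsilon'}))\big)^{1/2}.$$
Letting $\varepsilon,\varepsilon'\to0$ proves Theorem 1. ∎

Taking $\Omega'=\Omega$ and letting only $\varepsilon'\to0$ gives a rate that is uniform over domains:
$$W(\nu_\varepsilon,\omega_x)\le C\kappa(\varepsilon)^{1/2}\le C\varepsilon^{1/3}.\tag{8}$$

## 4. Proof of Theorem 2(a)

By (8), it suffices to solve (3) for exponentially small $\varepsilon$. We show that polynomially many steps of a linear iteration are enough.

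### 4.1. A weighted Poincaré inequality

Let $g\in\mathcal G$ satisfy $g\ge\varepsilon$, and let $\Lambda$ be the least integer with $2^\Lambda>H/\varepsilon$. For Lipschitz $\psi$ put
$$e(\psi)=|\nabla(g\psi)|^2+g^2|\nabla\psi|^2+g^2\psi^2.$$
By (2) and Lemma 4, $\int_{\mathbb T}e(\psi)\le C\|\psi\|_a^2$.

**Lemma 8.** For each ball $B$ of radius $s$ there is $c\in\mathbb R$ with
$$\int_Bg^2(\psi-c)^2\le C\Lambda^ds^2\int_{2B}e(\psi).$$

*Proof.* If $s\ge r/16$, take $c=0$. If $s<r/16$ and $2B$ meets $B(p,r/4)$, then $2B\subset D$ and the ordinary Poincaré inequality applies. In the remaining case $g$ is subharmonic in $2B$.

Put $u=g\psi$ and $E^2=s^2\langle e(\psi)\rangle_{2B}$, and write $\|f\|^2=\langle f^2\rangle_{2B}$. Then $\|u-\langle u\rangle_{2B}\|\le C_dE$. Let $K$ be a large dimensional constant. If $|\langle u\rangle_{2B}|\le K\Lambda^{d/2}E$, take $c=0$. Otherwise, multiply $\psi$ by a constant so that
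$$\langle u\rangle_{2B}=1,\qquad E<K^{-1}\Lambda^{-d/2}.$$

Let $M$ be a median of $g$ on $2B$, and put $\theta=\min(g/M,4)-1$. Then $|\theta|\le3$ and $|\nabla\theta|\le4|\nabla g|/g$. Since $u\nabla g/g=\nabla u-g\nabla\psi$, we get $s\|\nabla(u\theta)\|\le11E$. Also $\|u\theta-\theta\|\le C_dE$. By the Poincaré inequality for $u\theta$, the function $\theta$ is within $C_dE$ of a constant in this norm. As $0$ is a median of $\theta$,
$$\|\theta\|\le C_dE.$$

We claim that $g\le4M$ on $B$. By Chebyshev's inequality, if $K$ is large, the set $\{g>2M\}$ occupies at most a quarter of any ball $B'\subset2B$ of radius $s/\Lambda$. Suppose the centre $z$ of such a ball has $g(z)\ge4M$. The submean inequality gives
$$g(z)\le2M+\tfrac14\max_{\overline{B'}}g,\qquad\text{so}\qquad\max_{\overline{B'}}g\ge2g(z).$$
Starting in $B$, this step can be repeated $\Lambda$ times within $2B$. It produces a value at least $2^\Lambda\varepsilon>H$, a contradiction. This proves the claim.

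On $B$ we therefore have $u-g/M=(u-1)-\theta$. Take $c=1/M$. ∎

### 4.2. The preconditioner

Let $J\ge1$, and let $S_J$ be the span of the periodic hats of level $J$, with inner product $a$. These spaces increase with $J$. For $\alpha=(j,k)$ with $0\le j\le J$ and $k\in(\mathbb Z/2^{j+2}\mathbb Z)^d$, let $Q_\alpha$ be the supporting cube of $\chi_\alpha$. Define
$$m_\alpha=4^j\int_{Q_\alpha}g^2,\qquad T:\ell^2\to S_J,\quad Tc=\sum_\alpha c_\alpha m_\alpha^{-1/2}\chi_\alpha.$$

**Lemma 9.** Suppose $g$ varies by a factor at most 2 on each $Q_\alpha$ of level $J$. Then the spectrum of $TT^*$ lies in $[(CJ\Lambda^d)^{-1},\,CJ]$.

*Proof.* Since $\rho_p\le Cg$, we have $\|\chi_\alpha\|_a^2\le Cm_\alpha$. Bounded overlap within each level, and Cauchy–Schwarz across levels, give $\|T\|^2\le CJ$.

For the lower bound, let $\psi\in S_J$, and let $B_\alpha$ be the ball circumscribed about $Q_\alpha$. Choose numbers $\gamma_\alpha$ with
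$$4^j\int_{Q_\alpha}g^2(\psi-\gamma_\alpha)^2\le C\Lambda^d\int_{2B_\alpha}e(\psi).\tag{9}$$
For $j=0$ take $\gamma_\alpha=0$. For $0<j<J$ use Lemma 8. For $j=J$ take the value of $\psi$ at the centre of $Q_\alpha$. In this last case (9) follows from the hypothesis on $g$, scaling, and equivalence of norms in finite dimension.

Put $\psi_j=\sum_k\gamma_{j,k}\chi_{j,k}$, so that $\psi_0=0$ and $\psi_J=\psi$. Write $\psi_j-\psi_{j-1}=\sum_kt_{j,k}\chi_{j,k}$. Evaluation at the nodes shows that $t_\alpha$ is a convex combination of differences $\gamma_\alpha-\gamma_\beta$, where $\beta$ has level $j-1$ and $Q_\alpha\subset Q_\beta$. For such a pair,
$$m_\alpha(\gamma_\alpha-\gamma_\beta)^2\le2\cdot4^j\Big(\int_{Q_\alpha}g^2(\psi-\gamma_\alpha)^2+\int_{Q_\beta}g^2(\psi-\gamma_\beta)^2\Big).$$
Summing and using (9) gives $\sum m_\alpha t_\alpha^2\le CJ\Lambda^d\|\psi\|_a^2$. So $\psi=Tc$ with $|c|^2\le CJ\Lambda^d\|\psi\|_a^2$. The lower bound follows from $\|\psi\|_a^2\le|c|\,|T^*\psi|$. ∎

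### 4.3. A formula for the output

We must compute $\omega_x(\chi)$ within $2^{-n}$, where $\chi=\chi_{j,k}$. Increasing $n$, we may assume $n>j$. In this subsection implied constants depend on $d$ and $r$.

By (8), we can take $\varepsilon=2^{-O(n)}$ so that, with $g=g_\varepsilon$,
$$|\omega_x(\chi)-\lambda(\phi)|\le2^{-n-2},\qquad\text{where }\lambda(\psi)=\int\chi\psi\mu_\varepsilon.$$
We have $g\ge\varepsilon$ and $|\nabla g|+\mu_\varepsilon\le C\varepsilon^{-d}$. Hence $|\lambda(\psi)|\le C\varepsilon^{-d-1}\|\psi\|_a$. Moreover $\|\phi\|_a^2=\int\rho_xh\le C$, and
$$g\Delta\phi=\rho_p\phi-\rho_x-2\nabla g\cdot\nabla\phi.$$
It follows that $\|\phi\|_{H^2}\le C\varepsilon^{-d-2}$.

Let $\phi_J$ be the $a$-orthogonal projection of $\phi$ on $S_J$. The standard finite element estimate $\operatorname{dist}_{H^1}(\phi,S_J)\le C_d2^{-J}\|\phi\|_{H^2}$ shows that some $J=O(n)$ gives $|\lambda(\phi-\phi_J)|\le2^{-n-2}$. We may choose it so that the hypothesis of Lemma 9 also holds.

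Set $A=T^*T$ and $b=T^*\phi_J$. Their entries, and those of a further vector $l$, are
$$A_{\alpha\beta}=\frac{a(\chi_\alpha,\chi_\beta)}{\sqrt{m_\alpha m_\beta}},\qquad b_\alpha=\frac{\int\rho_xg\chi_\alpha}{\sqrt{m_\alpha}},\qquad l_\alpha=\frac{\lambda(\chi_\alpha)}{\sqrt{m_\alpha}}.$$
Let $\tau^{-1}$ be the upper bound $CJ$ of Lemma 9, rounded up. Then
$$\tau\sum_{i<N}T(I-\tau A)^ib=\phi_J-(I-\tau TT^*)^N\phi_J.$$
By Lemma 9, $\|I-\tau TT^*\|\le1-(CJ^2\Lambda^d)^{-1}$. Since $\Lambda=O(n)$, some $N=O(n^{d+3})$ gives
$$\Big|\omega_x(\chi)-\tau\sum_{i<N}l^{\mathsf T}(I-\tau A)^ib\Big|\le3\cdot2^{-n-2}.\tag{10}$$

### 4.4. Evaluating the formula

Consider real families $F(y)$, indexed by strings, with $|F(y)|\le2^{\mathrm{poly}(|y|)}$. Call $F$ *CH-computable* if it can be approximated within $2^{-t}$ in time $\mathrm{poly}(|y|,t)$, with an oracle in CH relative to the input names.

This class is closed under products of polynomially many factors. It is closed under $F\mapsto F^{-1/2}$ when $F\ge2^{-\mathrm{poly}(|y|)}$. It is also closed under sums of exponentially many terms. Indeed, round the terms to polynomially many bits. The scaled sum is then a difference of two #P functions relative to the previous oracle.

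By Riemann sums and (1), the class is therefore closed under integration, against Lebesgue measure on a dyadic box or against $\omega_p$, of functions with exponentially bounded Lipschitz constants.

It follows successively that $p=\int z\,d\omega_p$, the functions in (7), the numbers $m_\alpha\ge\varepsilon^22^{-dJ}$, and the entries of $A,b,l$ are CH-computable. Here the singularity of $\Phi$ is truncated at an exponentially small radius, and gradients of hats are integrated cell by cell.

Expanding the matrix powers writes the sum in (10) as an exponential sum of products of polynomial length. So it too is CH-computable. Only a bounded number of nested summations has been used.

Finally, all constants are bounded by $\exp(C_dr^{-d})$. Thus $\varepsilon,J,\tau,N$ can be computed from $n$ and $r$, and one algorithm serves for all $r$. ∎

## 5. Proof of Theorem 3

**Sufficiency.** Since $U\setminus\Omega$ is polar, we have $\Omega\subset U\subset\overline\Omega$. Thus $U$ is a domain, and $\omega_x^U=\omega_x^\Omega$ for $x\in\Omega$. Given a name of $x$, search for a chain of overlapping enumerated balls of $U$ from $p$ to $x$. It yields an $r$ such that $p,x$ are $r$-linked in $U$. Apply Theorem 2(a) to $U$.

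**Necessity.** Clearly $\omega_p$ is computable. Also, one machine computes the positive function
$$F(x)=\int|z-x|\,d\omega_x(z)\qquad(x\in\Omega).$$
Simulate it for all precisions $2^{-n}$ and all finite lists of oracle answers. When a run halts with output greater than $2^{1-n}$, list all rational balls whose closures lie in the open set of points consistent with those answers. The listed balls cover $\Omega$. For each listed ball $B$, the function $F$ is bounded away from zero on $B\cap\Omega$.

As $x$ tends to a regular boundary point, $F(x)\to0$. So $B$ contains no regular boundary point. By Kellogg's theorem $B\cap\partial\Omega$ is polar, and hence $B\setminus\partial\Omega$ is connected. There are thus two possibilities: $B$ misses $\Omega$, or $B\setminus\Omega$ is a polar set of irregular boundary points.

A listed ball that meets a ball of the second kind is itself of the second kind. Let $U$ be the union of the listed balls that can be reached from $p$ by finite chains of overlapping listed balls. Then $U$ is lower computable. It contains $\Omega$ by connectedness, and $U\setminus\Omega$ is a polar set of irregular boundary points. If $\Omega$ is regular, then $U=\Omega$.

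**Failure without regularity.** Remove a noncomputable point $a$, with $|a|<1/2$, from the unit ball. The harmonic measures are unchanged. An enumeration of this domain would compute $a$: wait until the listed balls cover all of $\overline B(0,1/2)$ outside some ball of radius $2^{-n}$. ∎

## 6. Proof of Theorem 2(b)

The notation in this section is independent of §§2–4. We work in the unit disc $\mathbb D\subset\mathbb C$, with
$$G(z,\zeta)=\log\left|\frac{1-z\bar\zeta}{z-\zeta}\right|.$$
We store witnesses in the radii of rings of tiny holes. By the mean value property, these radii are almost invisible in $\omega_0$ at larger scales. They do affect $\omega_{3/4}$, through a kernel that is not harmonic.

### 6.1. The domain

Put $q=2^n$, and identify $n$-bit strings with integers in $[0,q)$. Choose a polynomial-time predicate $R$ on pairs of $n$-bit strings such that
$$F(w)=|\{y:R(w,y)\}|$$
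is #P-hard and $F(0^n)=q$. This is arranged by padding #SAT and reserving the string $0^n$.

Fix a large $n_0$. For each *generation* $n\ge n_0$, put
$$m=q^{-14},\qquad s=q^{-20},\qquad\ell=q^{-23},$$
$$b_n=\tfrac12+q^{-1},\qquad c_w=b_n+wq^{-4},\qquad a_y=2s+\big(y+\tfrac{1+\mathrm i}2\big)\ell.$$
A *ring* with centre $a$ and radius $\varrho$ is the set of $q$ points $a+\varrho e^{2\pi\mathrm ik/q}$. The *block* of $w$ consists of the following atoms, each of mass $m$:

* three *probes*, at $c_w-s$, $c_w$ and $c_w+s$;
* for each $y$, a ring with centre $c_w+a_y$, of radius $\ell/4$ if $R(w,y)$ holds and $\ell/8$ otherwise;
* for each $y$, a ring with centre $c_w-a_y$ and radius $\ell/8$.

Let $\nu_n$ be the sum of the blocks of generation $n$, and let $\nu=\sum_n\nu_n$. A block has at most $3q^2$ atoms, all within $3s$ of $c_w$. Generation $n$ has mass at most $3q^{-11}$, lies within $q^{-3}$ of $b_n$, and is at distance at least $1/(4q)$ from all other generations. Its atoms are at least $q^{-24}/2$ apart. So the discs $D_i=B(z_i,q^{-25})$ about the atoms $z_i$ are disjoint. Here $q$ and $m$ always refer to the generation of the atom.

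Let $u=G(\cdot,0)-G\nu$. At any point $z$, the atoms with $z\notin D_i$ contribute $O(\sum_{n\ge n_0}nq^{-11})$ to $G\nu(z)$, which is small. Hence on $D_i$,
$$u=m\log|z-z_i|+\operatorname{Re}f_i,\qquad\tfrac12\le\operatorname{Re}f_i\le1,$$
where $f_i$ is holomorphic and $f_i(z_i)$ is real. Put
$$t_i=e^{-f_i(z_i)/m},\qquad z=z_i+t_i\xi,\qquad E_i(\xi)=\frac{f_i(z)-f_i(z_i)}m.$$
Then $u=m\log|\xi e^{E_i(\xi)}|$, and $|E_i|=O(q^{39}|z-z_i|)$ on $\frac12D_i$.

A point of $D_i$ with $u\le0$ has $|z-z_i|\le e^{-1/(2m)}$, and therefore $|\xi|\le2$. On $|\xi|\le8$ we have $|E_i|,|E_i'|\le e^{-q}$. So for $|\zeta|\le4$ the map
$$\xi\mapsto\zeta e^{-E_i(\xi)}\tag{11}$$
is a contraction of that disc. Its fixed point $\Xi_i(\zeta)$ is univalent in $\zeta$. Thus the *hole*
$$K_i=\{z\in D_i:u\le0\}=z_i+t_i\Xi_i(\overline{\mathbb D})$$
is a closed analytic Jordan region of diameter at most $e^{-q^{13}}$.

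The holes are disjoint and accumulate only at $1/2$. Therefore
$$\Omega=\mathbb D\setminus\Big(\{\tfrac12\}\cup\bigcup_iK_i\Big)$$
is a domain containing $0$ and $3/4$.

The estimates above give $u>0$ on $\Omega\cap\{|z|\le3/4\}$, and the maximum principle gives $u>0$ on the remaining annulus. Also $u\le G(\cdot,0)$, and $u$ vanishes on $\partial\Omega\setminus\{1/2\}$. So $u$ is the Green function of $\Omega$ with pole $0$. Taking normal derivatives describes $\omega_0$ completely.

* On $\partial K_i$, it is $m$ times the image of normalized arc length under $z_i+t_i\Xi_i$.
* On the unit circle, its density with respect to $d\theta/2\pi$ is
$$1-\nu(\mathbb C)-2\operatorname{Re}\sum_{k\ge1}e^{-\mathrm ik\theta}\int\zeta^kd\nu(\zeta).\tag{12}$$

### 6.2. The measure $\omega_0$ is polynomial-time computable

Let $\chi$ be a hat of level $j$, and let $t\ge j$. It suffices to compute $\omega_0(\chi)$ with error $O(2^{-t})$ in time $\mathrm{poly}(t)$. Holes of generations $n>t$ have negligible total mass.

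**Moments.** The moment $\int(\zeta-b_n)^kd\nu_n$ can be computed to $t$ bits in time $\mathrm{poly}(n,k,t)$. If $k\ge q$, sum over the $O(q^3)$ atoms. If $k<q$, each ring can be replaced exactly by $q$ copies of its centre. What remains are sums of explicit polynomials of degree at most $k$ over $w,y\in[0,q)$. The formula for sums of powers evaluates these.

**Holes with $q\ge t$ and $n\le t$.** Replacing these holes by their atoms changes the integral by $O(2^{-t})$. So we need $\nu_n(\chi)$.

Suppose $2^{-j}\ge\ell$. Each ring lies in a dyadic square of side $\ell$, on which $\chi$ is a harmonic polynomial of degree at most 2. So the ring can again be replaced by copies of its centre. The centres $c_w+a_y$ lie on a horizontal line, ordered lexicographically by $(w,y)$. On that line $\chi$ has at most four linear pieces. Locate their endpoints by binary search, and sum each piece in closed form. The other centres and the probes are treated in the same way.

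Suppose $2^{-j}<\ell$. The support of $\chi$ meets only $O(1)$ rings and probes. Locate them, and evaluate $R$ to find the radii. The six lines bounding the polynomial pieces of $\chi$ cut each ring into $O(1)$ arcs. On each arc the sum is a combination of geometric series. Since $\chi$ is continuous across these lines, positions relative to them need only be determined to $O(t)$ bits.

**Holes with $q<t$.** There are $O(t^3)$ of these. For each, $f_i$ can be evaluated on $\frac12D_i$ in time polynomial in $t$ and the precision. Its own generation is summed directly. For another generation $n'$, expand $\log(1-z\bar\zeta)-\log(z-\zeta)$ about $\zeta=b_{n'}$ and use the moments. These expansions, and the sum over $n'$, converge geometrically.

Iterating (11) now evaluates $\Xi_i$ in polynomial time. As $|\Xi_i|\le8$ on $|\zeta|\le4$, discrete Fourier sums give its Taylor coefficients with geometrically small error. So the curve
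$$\theta\mapsto z_i+t_i\Xi_i(e^{2\pi\mathrm i\theta}),\qquad0\le\theta\le1,$$
can be approximated within $2^{-2t}$, in polynomial time, by a polynomial curve with rational coefficients.

The integral of $\chi$ along such a curve is computable in polynomial time. Approximate the real roots that give the crossings of the six lines, and integrate polynomials between them.

**The unit circle.** The series (12) converges geometrically, and its coefficients are obtained from the moments. Approximate the density and the circle by polynomials, and integrate as above.

### 6.3. The measure $\omega_{3/4}$ computes $F$

Let $x=3/4$. Harnack's inequality along a path avoiding a neighbourhood of $1/2$ gives $\omega_x\le C\omega_0$. This constant and all implied constants below are absolute.

Fix a block $w$ of generation $n$. Let $c=c_w$, let $i,j$ range over its atoms, and let $K$ be the union of its holes. Put
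$$\phi_i=\omega_x(K_i)/m=O(1),$$
$$g=G(\cdot,0)-G(\omega_0|_{\mathbb D\setminus K}),\qquad h=G(\cdot,x)-G(\omega_x|_{\mathbb D\setminus K}),\qquad\varphi=h/g.$$

**The background.** Another generation $n'$ contributes $O(2^{-9n'})$ to $g$ and $h$ in $C^2(B(b_n,2q^{-3}))$. These contributions do not depend on $w$. The other blocks of generation $n$ contribute $O(q^{-11}q^8)=O(q^{-3})$ in $C^2(B(c,4s))$. Hence on $B(c,4s)$ we have $g\ge1/2$, and $g$ and $\varphi$ are bounded in $C^2$.

Put $\gamma=\nabla\varphi(c)$ and $\beta_w=\gamma_1/g(c)$. The ratio $G(\cdot,x)/G(\cdot,0)$ has positive horizontal derivative at $1/2$. For large $n_0$ it follows that
$$\beta_w=\beta_0+O(q^{-3}),\qquad\beta_0\ge1/C,\tag{13}$$
where the subscript $0$ refers to the block $0^n$.

**The equations at the holes.** The Green functions of $\Omega$ vanish on $\partial K_i$. Therefore
$$g=\sum_jG(\omega_0|_{K_j}),\qquad h=\sum_jG(\omega_x|_{K_j})\qquad\text{on }\partial K_i.$$
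Integrate the first identity against $\omega_x|_{K_i}$ and the second against $\omega_0|_{K_i}$, and subtract. The terms $j=i$ cancel by symmetry of $G$. Replacing each hole by its atom and dividing by $m$ gives
$$g(z_i)\big(\phi_i-\varphi(z_i)\big)=m\sum_{j\ne i}G(z_i,z_j)(\phi_i-\phi_j)+O(e^{-q}).\tag{14}$$

Put $\vartheta=nq^{-12}$, so that $m\sum_{j\ne i}G(z_i,z_j)=O(\vartheta)$. By (14), the quantity $X=\max_i|\phi_i-\varphi(z_i)|$ satisfies $X\le C\vartheta(X+s)+Ce^{-q}$. Thus $X=O(\vartheta s)$, and
$$\phi_i-\phi_j=\gamma\cdot(z_i-z_j)+O(\vartheta s).$$
Substitute this into (14). Use $\vartheta^2=O(s)$ and
$$G(z_i,z_j)=\log(1-c^2)-\log|z_i-z_j|+O(s).$$
We obtain an affine function $\mathcal A$ such that
$$\phi_i=\mathcal A(z_i)-\frac m{g(c)}\sum_jN(z_i-z_j)+O(s^2),$$
where $N(z)=(\gamma\cdot z)\log|z|$ and $N(0)=0$.

**Reading the count.** Let $Z_w$ be the sum of the values $\phi_i$ at the probes $c\pm s$, minus twice the value at $c$. The affine term cancels. Since $N$ is odd,
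$$Z_w=\frac m{g(c)}\sum_jP(z_j-c)+O(s^2),\qquad P(\zeta)=N(\zeta-s)+N(\zeta+s)-2N(\zeta).$$

The function $P$ is odd. If all rings had radius $\ell/8$, the block would be symmetric about $c$ and the sum would vanish. So we need only the effect of enlarging one ring.

Since $\Delta N(z)=2\gamma\cdot z/|z|^2$, we have $\Delta P(2s)=2\gamma_1/(3s)$. Near $2s$, the third derivatives of $P$ are $O(s^{-2})$. The mean of $P$ over a ring of radius $\varrho\le\ell$ about $a_y$ is
$$P(a_y)+\tfrac14\varrho^2\Delta P(a_y)+O(\ell^3s^{-2}),$$
and $a_y=2s+O(q^{-2}s)$. Changing the radius from $\ell/8$ to $\ell/4$ therefore adds
$$q\cdot\frac{3\ell^2}{256}\cdot\frac{\frac23\gamma_1+O(q^{-2})}{s}=q^{-5}s\Big(\frac{\gamma_1}{128}+O(q^{-2})\Big)$$
to the sum.

Exactly $F(w)\le q$ rings are enlarged. Since $mq^{-5}s=q^{-39}$ and $s^2=q^{-40}$, (13) gives
$$128\,q^{39}Z_w=\beta_0F(w)+O(1/q).$$
As $F(0^n)=q$ and $\beta_0\ge1/C$, we conclude that
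$$qZ_w/Z_0=F(w)+O(1/q).$$

The hat of level $20n+1$ centred at a probe $z_i$ has $\omega_x$-integral $m\phi_i+O(e^{-q})$. So for large $n$, six queries to a name of $\omega_x$, with precision $2^{-60n}$, determine the integer $F(w)$ in polynomial time. The finitely many remaining inputs are tabulated. ∎
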